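\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[Space-time non-local equations without kernel estimates]
{An $L_q(L_p)$-theory for space-time non-local equations generated by
L\'evy processes: a proof without kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

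\begin{abstract}
We give a short, self-contained proof of the theorem of Kang and Park on the
maximal $L_q(L_p)$-regularity ($1<p,q<\infty$) of
$$
\partial_t^\alpha u=\cL u+f,\qquad u(0,\cdot)=0,
$$
where $\partial_t^\alpha$ is the Caputo derivative and $\cL$ generates a
symmetric pure jump L\'evy process. The proof rests on a decomposition of
Br\'ezis--Strauss type for Banach-space-valued functions, which is obtained from
the contraction mapping principle. Starting from Plancherel's theorem, we apply
it in space-time to reach $L_p(L_p)$, and then in time alone to reach
$L_q(L_p)$. No heat kernel, maximal function, singular integral theorem or
functional calculus is used. The L\'evy measure is subject to no further
condition, $\alpha=1$ is allowed, and the constant in the estimate of $\cL u$
depends only on $p$ and $q$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

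A particle which moves by jumps and is trapped for long periods is described by
an equation that is non-local in both variables. The jumps give an
integro-differential operator in space, and the trapping gives a fractional
derivative in time. The subject of this article is the model equation
\begin{equation}\label{eq:main}
\partial_t^\alpha u=\cL u+f,\quad t>0\,;\qquad u(0,\cdot)=0,
\end{equation}
where $\cL$ is the generator of a L\'evy process in $\bR^d$, together with the
estimate
\begin{equation}\label{eq:intro}
\|\cL u\|_{L_q((0,T);L_p)}\le C\|f\|_{L_q((0,T);L_p)},\qquad 1<p,q<\infty.
\end{equation}

For $\alpha\in(0,1)$, Kim, Park and Ryu \cite{KPR} obtained \eqref{eq:intro}
when $\cL=-\phi(-\Delta)$ and $\phi$ is a Bernstein function with a lower
scaling condition. Kang and Park \cite{KP} treated isotropic unimodal jump
kernels comparable to $|y|^{-d}\ell(|y|^{-1})$, where $\ell$ may vary slowly at
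infinity. Their proof derives bounds for the fundamental solution and its
gradient from heat kernel estimates, in three regimes of $\ell$. It continues
with a BMO estimate and with the Fefferman--Stein and Calder\'on--Zygmund
theorems. Parabolic and anisotropic versions are found in \cite{KP2,CKPS}. For
operators of a fixed order $\sigma\in(0,2)$, Dong and Liu \cite{DL} and Dong and
Ryu \cite{DR1,DR2} developed methods based on local estimates. These also handle
time-dependent kernels and, in certain cases, weights, neither of which we
consider.

There is an operator-theoretic route to \eqref{eq:intro} as well. Since $\cL$
generates a positive contraction semigroup, one can bound its imaginary powers
by transference \cite{CW} and then use the theory of Volterra equations in UMD
spaces \cite[Theorem 8.7]{Pr}, \cite{Za}, which relies on the Dore--Venni
theorem \cite{DV}. For $\alpha=1$ see \cite{La} and the recent quantitative
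study \cite{EGH}. Thus the validity of \eqref{eq:intro} for general L\'evy
processes is not what we claim as new. This route is quick to state, but the
work is done by deep theorems on vector-valued multipliers and on sums of
operators.

Our purpose is to prove the theorem of \cite{KP} with none of these tools. The
argument has three steps.
\begin{itemize}
\item[(1)] Up to a common factor, $-\cL$ and $\partial_t^\alpha$ are limits of
operators $1-P$ and $1-Q$, where $P$ is an average in $x$ and $Q$ is an average
in $t$. It suffices to bound $(1-P)(2-P-Q)^{-1}$. On $L_2$ this is Plancherel's
theorem.
\item[(2)] Every $f\in L_1$ is the sum of a bounded function and $(2-P-Q)v$,
where $v$ vanishes outside a small set and $Pv$ is bounded outside that set.
Therefore a bound for one exponent implies a bound for every smaller exponent
larger than $1$. With duality, this gives the case $p=q$.
\item[(3)] Step (2) is valid for functions with values in any Banach space.
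Repeating it for $L_p$-valued functions of $t$ gives the case $p\ne q$.
\end{itemize}

The idea in step (2) is due to others. The decomposition goes back to Br\'ezis
and Strauss \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} showed that such
an obstacle problem can replace the Calder\'on--Zygmund decomposition in weak
type estimates; see also \cite{Ou}. The closest work is that of Ba\~nuelos,
Hormozi and Volberg \cite{BHV}. They prove a dominated decomposition for scalar
and Hilbert-space-valued functions, and use it to obtain the weak type $(1,1)$ of
$A(A+B)^{-1}$ for commuting self-adjoint sub-Markov generators
\cite[Theorems 2.1 and 1.3]{BHV}. Our step (2) is a discrete variant of their
argument. In discrete form the construction is also close to the filling scheme
of ergodic theory \cite{CO,Ch}, and approximation by bounded jump operators is
familiar from the theory of L\'evy multipliers \cite{BB}.

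What we add is a form of the decomposition in which the vector-valued equation
is linear, so that the geometry of the target space plays no role, and its
second use in step (3). That step takes the place of the kernel estimates by
which one usually passes from $L_p(L_p)$ to $L_q(L_p)$. No result of the papers
cited above is used in our proofs. Apart from basic real and functional
analysis, we need only the existence of the L\'evy processes involved \cite{Sa}.

We close this section by fixing notation. We write $L_p=L_p(\bR^d)$,
$p'=p/(p-1)$, $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The Schwartz class
is $\cS$, the Fourier transform of $u$ is $\hat u$, and $D^m$ is any spatial
derivative of order $m\ge0$. The Fr\'echet space of all $u$ with $D^mu\in L_p$
for every $m$ is denoted by $C_p^\infty$; it contains $\cS$ as a dense subspace.
The Lebesgue measure of a set $\Omega$ is $|\Omega|$. A constant $C(\cdots)$
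depends only on the listed quantities and may change between occurrences.

\section{Main results}

Let $j$ be a symmetric measure on $\bR^d\setminus\{0\}$ with
$\int(1\wedge|y|^2)\,j(dy)<\infty$, and let $X$ be the L\'evy process with
$$
\bE e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad
\psi(\xi)=\int_{\bR^d}(1-\cos(\xi\cdot y))\,j(dy).
$$
Its semigroup and generator are
$$
P_tu(x)=\bE u(x+X_t),\qquad
\cL u(x)=\frac12\int_{\bR^d}\big(u(x+y)+u(x-y)-2u(x)\big)\,j(dy).
$$
Thus $\cL$ is the Fourier multiplier with symbol $-\psi$, as in \cite{KP}. By
Taylor's formula and Minkowski's inequality,
\begin{equation}\label{eq:taylor}
\|\cL u\|_{L_r}\le C(d,j)\big(\|u\|_{L_r}+\|D^2u\|_{L_r}\big),
\qquad 1\le r<\infty .
\end{equation}
Hence $\cL$ is continuous on $C_p^\infty$ and maps $\cS$ into $L_1$. Moreover,
\begin{equation}\label{eq:dynkin}
u-P_hu=-\int_0^hP_r\cL u\,dr,\qquad u\in C_p^\infty,\ h>0.
\end{equation}
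For $u\in\cS$ this is seen on the Fourier side, and the general case follows by
density.

For $\gamma\in\bR$ let $J^\gamma=(1-\cL)^{\gamma/2}$ be the multiplier with
symbol $(1+\psi)^{\gamma/2}$. For $1<p<\infty$ let $H_p^{\psi,\gamma}$ be the
completion of $\cS$ in the norm
$\|u\|_{H_p^{\psi,\gamma}}=\|J^\gamma u\|_{L_p}$.

\begin{lemma}\label{lem:spaces}
Let $1<p<\infty$ and $\gamma\in\bR$.

(i) $J^\gamma$ is continuous on $C_p^\infty$, and $C_p^\infty$ is continuously
and densely embedded in $H_p^{\psi,\gamma}$.

(ii) For $u\in C_p^\infty$, and hence for $u\in H_p^{\psi,\gamma+2}$,
$$
\|u\|_{H_p^{\psi,\gamma+2}}
\le\|u\|_{H_p^{\psi,\gamma}}+\|\cL u\|_{H_p^{\psi,\gamma}}
\le3\|u\|_{H_p^{\psi,\gamma+2}}.
$$
\end{lemma}

\begin{proof}
For $s>0$ the operator $J^{-2s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t}P_t\,dt$
is convolution with a probability measure. So it is a contraction on $L_p$ and
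commutes with derivatives. Writing $J^\gamma=(1-\cL)^kJ^{\gamma-2k}$ with
$k\in\bN$, $2k>\gamma$, we get (i) from \eqref{eq:taylor} and the density of
$\cS$ in $C_p^\infty$. For (ii), use $J^{\gamma+2}u=J^\gamma u-J^\gamma\cL u$
and $\|J^\gamma u\|_{L_p}=\|J^{-2}J^{\gamma+2}u\|_{L_p}\le\|J^{\gamma+2}u\|_{L_p}$.
\end{proof}

We turn to the time variable. For $\beta>0$ and $\alpha\in(0,1]$ put
$$
I^\beta u(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}u(s)\,ds,\qquad
I^0u=u,\qquad
\partial_t^\alpha u=\frac{d}{dt}I^{1-\alpha}(u-u(0)).
$$
Here $I^{1-\alpha}(u-u(0))$ is required to be absolutely continuous. By Fubini's
theorem, $I^\beta I^{\beta'}=I^{\beta+\beta'}$. For $0<T<\infty$ set
$$
\bH_{q,p}^{\psi,\gamma}(T)=L_q((0,T);H_p^{\psi,\gamma}),\qquad
\bL_{q,p}(T)=L_q((0,T);L_p),\qquad \cC=C([0,T];C_p^\infty).
$$
Let $\cD$ be the class of functions $u$ with $u(0,\cdot)=0$ such that $D^mu$ and
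$\partial_t^\alpha D^mu$ belong to $C([0,T];L_p)$ for all $m$. Then
\begin{equation}\label{eq:D}
\cD=\{I^\alpha v:v\in\cC\},\qquad \partial_t^\alpha I^\alpha v=v .
\end{equation}
Indeed, if $v\in\cC$, then $I^{1-\alpha}I^\alpha v=I^1v$, which gives one
inclusion. If $u\in\cD$ and $v=\partial_t^\alpha u$, then $v\in\cC$ and
$I^{1-\alpha}u=I^1v$. Applying $I^\alpha$ and differentiating, we find
$u=I^\alpha v$.

The solution space is that of \cite{KP}.

\begin{definition}
A function $u\in\bH_{q,p}^{\psi,\gamma+2}(T)$ belongs to
$\bH_{q,p,0}^{\alpha,\psi,\gamma+2}(T)$ if there are $u_n\in\cD$ such that
$u_n\to u$ in $\bH_{q,p}^{\psi,\gamma+2}(T)$ and $\partial_t^\alpha u_n$
converges in $\bH_{q,p}^{\psi,\gamma}(T)$. Such $(u_n)$ is called a defining
sequence. We set $\partial_t^\alpha u=\lim_n\partial_t^\alpha u_n$ and
$$
\|u\|_{\bH_{q,p}^{\alpha,\psi,\gamma+2}(T)}
=\|u\|_{\bH_{q,p}^{\psi,\gamma+2}(T)}
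+\|\partial_t^\alpha u\|_{\bH_{q,p}^{\psi,\gamma}(T)}.
$$
\end{definition}

The limit does not depend on the defining sequence, since
$u=I^\alpha\partial_t^\alpha u$ by \eqref{eq:D} and $I^\alpha$ is injective. We
can now state the main result.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$, $p,q\in(1,\infty)$, $\gamma\in\bR$ and $T\in(0,\infty)$.
For every $f\in\bH_{q,p}^{\psi,\gamma}(T)$ there is exactly one
$u\in\bH_{q,p,0}^{\alpha,\psi,\gamma+2}(T)$ solving \eqref{eq:main}. It
satisfies
\begin{equation}\label{eq:est1}
\|u\|_{\bH_{q,p}^{\alpha,\psi,\gamma+2}(T)}
\le C(p,q)(1+T^\alpha)\|f\|_{\bH_{q,p}^{\psi,\gamma}(T)}
\end{equation}
and
\begin{equation}\label{eq:est2}
\|\cL u\|_{\bH_{q,p}^{\psi,\gamma}(T)}
\le C(p,q)\|f\|_{\bH_{q,p}^{\psi,\gamma}(T)}.
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{KP} (Theorem 2.13 in the preprint version) is the case
where $\alpha<1$ and $j(dy)=j_d(|y|)\,dy$, with $j_d$ satisfying certain
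monotonicity, differentiability and scaling assumptions. Theorem \ref{thm:main}
also contains the variant in \cite[Section 7]{KP}, which covers
$\cL=-\log(1-\Delta)$.
\end{remark}

\section{Estimation of solution: Br\'ezis--Strauss approach}\label{sec:est}

The goal of this section is the a priori estimate in Theorem \ref{thm:apriori}.

In the next two lemmas $E$ is a Banach space, $|v|$ is the pointwise norm of an
$E$-valued function $v$ on $\bR^N$, and $\|\cdot\|_r$ is the norm of
$L_r(\bR^N;E)$. We say that a linear operator $M$ on $L_1(\bR^N;E)$ is
\emph{dominated} by a finite nonnegative measure $\mu$ on $\bR^N$ if
$$
|Mv|\le\mu*|v|\quad\text{for all } v\in L_1(\bR^N;E).
$$
Such an $M$ extends consistently to all $L_r(\bR^N;E)$, $1\le r<\infty$, with
norm at most $\mu(\bR^N)$. Pointwise relations are understood almost everywhere.

\begin{lemma}\label{lem:dec}
Let $M$ be dominated by $\mu$, where $\mu(\bR^N)<1$. For $f\in L_1(\bR^N;E)$ and
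$\lambda>0$ there are $g,v\in L_1(\bR^N;E)$ and a set $\Omega\subset\bR^N$ such
that $f=g+(1-M)v$,
\begin{equation}\label{eq:good}
|g|\le\lambda,\qquad\|g\|_1\le\|f\|_1,\qquad|\Omega|\le\lambda^{-1}\|f\|_1,
\end{equation}
and
\begin{equation}\label{eq:bad}
v=0\quad\text{and}\quad\mu*|v|\le\lambda\qquad\text{outside }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The map $F\mapsto|f|+\mu*(F-\lambda)_+$ is a strict contraction on
$L_1(\bR^N;\bR)$. Let $F\ge0$ be its fixed point and put $w=(F-\lambda)_+$, so
that $F=|f|+\mu*w$. Since $F\wedge\lambda=F-w$,
\begin{equation}\label{eq:mass}
\int F\wedge\lambda=\|f\|_1+\int\mu*w-\int w\le\|f\|_1 .
\end{equation}
Let $\Omega=\{F>\lambda\}$. Put $\theta=w/F$ on $\Omega$ and $\theta=0$
elsewhere; then $0\le\theta\le1$ and $\theta F=w$.

The map $G\mapsto f+M(\theta G)$ is a strict contraction on $L_1(\bR^N;E)$. It
preserves the nonempty closed set $\{G:|G|\le F\}$, because on this set
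$|f+M(\theta G)|\le|f|+\mu*w=F$. Hence its fixed point $G$ satisfies $|G|\le F$.
Define
$$
v=\theta G,\qquad g=(1-\theta)G .
$$
Then $g+(1-M)v=G-M(\theta G)=f$. We have $|g|\le F\wedge\lambda$, and
$F\wedge\lambda=\lambda$ on $\Omega$, so \eqref{eq:mass} gives \eqref{eq:good}.
Finally $|v|\le w$, and outside $\Omega$ we have $w=0$ and
$\mu*w\le F\le\lambda$. This is \eqref{eq:bad}.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $P$ and $Q$ be dominated by $\mu_1$ and $\mu_2$, where
$\mu_1(\bR^N)+\mu_2(\bR^N)<2$. Put
\begin{equation}\label{eq:S}
M=\frac{P+Q}2,\qquad S=(1-P)(1-M)^{-1}=(1-P)\sum_{k=0}^\infty M^k .
\end{equation}
Let $1<s<r<\infty$. If the norm of $S$ on $L_r(\bR^N;E)$ is at most $A$, then
its norm on $L_s(\bR^N;E)$ is at most $C(A,r,s)$.
\end{lemma}

\begin{proof}
The operator $M$ is dominated by $\mu=(\mu_1+\mu_2)/2$, whose mass is less than
$1$. Given $f\in L_s(\bR^N;E)$ and $\lambda>0$, write $f=f_1+f_2$ with
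$f_1=f\mathbf 1_{|f|>\lambda}\in L_1(\bR^N;E)$. Lemma \ref{lem:dec} gives
$f_1=g+(1-M)v$, whence
$$
Sf=(1-P)v+S(g+f_2).
$$
Outside $\Omega$, by \eqref{eq:bad},
$$
|(1-P)v|=|Pv|\le\mu_1*|v|\le2\mu*|v|\le2\lambda .
$$
By \eqref{eq:good}, $\|g\|_r^r\le\lambda^{r-1}\|f_1\|_1$. Chebyshev's inequality
now yields
\begin{align*}
|\{|Sf|>3\lambda\}|
&\le|\Omega|+A^r\lambda^{-r}\|g+f_2\|_r^r\\
&\le\frac{1+(2A)^r}{\lambda}\int_{|f|>\lambda}|f|
+\frac{(2A)^r}{\lambda^r}\int_{|f|\le\lambda}|f|^r .
\end{align*}
As in Marcinkiewicz's argument, we multiply by $s\lambda^{s-1}$ and integrate
over $\lambda>0$. The result is
$$
3^{-s}\|Sf\|_s^s\le
s\left(\frac{1+(2A)^r}{s-1}+\frac{(2A)^r}{r-s}\right)\|f\|_s^s,
$$
which proves the lemma.
\end{proof}

We now use Lemma \ref{lem:extra} twice for the same operator.

\begin{proposition}\label{prop:mixed}
Let $\nu$ be a symmetric probability measure on $\bR^d$, and let $\sigma$ be a
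nonnegative measure on $\bR$ with $\sigma(\bR)<1$. Put
$$
Pu(t,x)=\int_{\bR^d}u(t,x-y)\,\nu(dy),\qquad
Qu(t,x)=\int_\bR u(t-s,x)\,\sigma(ds),
$$
and define $S$ by \eqref{eq:S}. Then for all $p,q\in(1,\infty)$ the norm
$A(q,p)$ of $S$ on $L_q(\bR;L_p)$ is at most $C(p,q)$.
\end{proposition}

\begin{proof}
By \eqref{eq:S}, $S$ is convolution with a finite signed measure on
$\bR^{d+1}$. Its transpose is therefore conjugate to $S$ by the reflection
$(t,x)\mapsto(-t,-x)$, and so
\begin{equation}\label{eq:dual}
A(q,p)=A(q',p').
\end{equation}

\textbf{Step 1} ($p=q=2$). The symbol of $S$ is $2a/(a+b)$, where
$a=1-\hat\nu(\xi)$ and $b=1-\hat\sigma(\tau)$. Since $\nu$ is symmetric,
$a\ge0$. Also $\operatorname{Re}b>0$. Thus $|a+b|\ge a$, and Plancherel's theorem
gives $A(2,2)\le2$.

\textbf{Step 2} ($p=q$). Take $N=d+1$ and $E=\bC$. The operators $P$ and $Q$ are
dominated by $\delta_0\otimes\nu$ and $\sigma\otimes\delta_0$. Lemma
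\ref{lem:extra} with $r=2$ gives $A(p,p)\le C(p)$ for $1<p<2$. By
\eqref{eq:dual} the same holds for $2<p<\infty$.

\textbf{Step 3} ($p\ne q$). Take $N=1$ and $E=L_p$. By Minkowski's inequality,
$$
\|Pu(t)\|_{L_p}\le\|u(t)\|_{L_p},\qquad
\|Qu(t)\|_{L_p}\le\int_\bR\|u(t-s)\|_{L_p}\,\sigma(ds).
$$
So $P$ and $Q$ are now dominated by $\delta_0$ and $\sigma$. Step 2 bounds $S$ on
$L_p(\bR;E)$, and Lemma \ref{lem:extra} with $r=p$ gives $A(q,p)\le C(p,q)$ for
$1<q<p$. If $q>p$, then $q'<p'$ and we use \eqref{eq:dual}.
\end{proof}

It remains to pass from averages to generators.

\begin{theorem}\label{thm:apriori}
Let $\alpha\in(0,1]$, $p,q\in(1,\infty)$ and $T\in(0,\infty)$. For every
$u\in\cD$,
$$
\|\cL u\|_{\bL_{q,p}(T)}
\le C(p,q)\|\partial_t^\alpha u-\cL u\|_{\bL_{q,p}(T)}.
$$
\end{theorem}

\begin{proof}
Let $\sigma_r$, $r\geq0$, be the distributions of the $\alpha$-stable
subordinator, that is, the probability measures on $[0,\infty)$ with Laplace
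transforms $e^{-r\lambda^\alpha}$. If $\alpha=1$, then $\sigma_r=\delta_r$. Put
$$
Q_ru(t)=\int_{[0,t]}u(t-s)\,\sigma_r(ds).
$$
Since translations are continuous in $L_q(\bR;L_p)$, both $(P_r)$ and $(Q_r)$
are strongly continuous contraction semigroups on $\bL_{q,p}(T)$. Moreover,
$\|Q_r\|\le\sigma_r([0,T])\le e^{T-r}$. The measures
$\int_0^\infty\sigma_r\,dr$ and $\Gamma(\alpha)^{-1}s^{\alpha-1}ds$ on
$[0,\infty)$ have the same Laplace transform $\lambda^{-\alpha}$, so they
coincide. Thus $I^\alpha=\int_0^\infty Q_r\,dr$. By \eqref{eq:D} and the
semigroup law,
$$
u-Q_hu=\int_0^hQ_r\partial_t^\alpha u\,dr .
$$
From this and \eqref{eq:dynkin} we obtain, as $h\downarrow0$,
\begin{equation}\label{eq:limit}
\frac{u-Q_hu}h\to\partial_t^\alpha u,\qquad
\frac{u-P_hu}h\to-\cL u\qquad\text{in }\bL_{q,p}(T).
\end{equation}

Fix $h>0$ and $\rho\in(0,1)$. We use Proposition \ref{prop:mixed} with $\nu$ the
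law of $X_h$ and $\sigma=\rho\sigma_h$. Extend $u$ by zero for $t\notin[0,T]$
and put $f=(1-M)u$. Then $Sf=(1-P)u$, and $f=0$ for $t<0$. As $S$ is convolution
with a measure supported in $\{t\ge0\}$, we have $Sf=S(f\mathbf 1_{0<t<T})$ for
$t<T$. Hence
$$
\|u-P_hu\|_{\bL_{q,p}(T)}
\le C(p,q)\|(u-P_hu)+(u-\rho Q_hu)\|_{\bL_{q,p}(T)}.
$$
Let $\rho\uparrow1$, divide by $h$, and let $h\downarrow0$. By \eqref{eq:limit},
the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section $\|\cdot\|$ denotes the norm of $\bH_{q,p}^{\psi,\gamma}(T)$.

\smallskip
\noindent\textbf{Step 1} (Estimates and uniqueness).
Let $u\in\cD$ and $f=\partial_t^\alpha u-\cL u$. By Lemma \ref{lem:spaces} (i)
and \eqref{eq:D}, $J^\gamma$ maps $\cD$ into itself and commutes with
$\partial_t^\alpha$ and $\cL$. Theorem \ref{thm:apriori}, applied to
$J^\gamma u$, gives
$$
\|\cL u\|\le C(p,q)\|f\|,\qquad
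\|\partial_t^\alpha u\|\le\|\cL u\|+\|f\|\le C(p,q)\|f\| .
$$
Since $u=I^\alpha\partial_t^\alpha u$, Young's inequality gives
$$
\|u\|\le\frac{T^\alpha}{\Gamma(1+\alpha)}\|\partial_t^\alpha u\|
\le2T^\alpha\|\partial_t^\alpha u\| .
$$
With Lemma \ref{lem:spaces} (ii), these bounds prove \eqref{eq:est1} and
\eqref{eq:est2} for $u\in\cD$. Passing to the limit along a defining sequence,
we obtain them for every $u\in\bH_{q,p,0}^{\alpha,\psi,\gamma+2}(T)$ with
$f=\partial_t^\alpha u-\cL u$. In particular, solutions are unique.

\smallskip
\noindent\textbf{Step 2} (Existence).
Suppose first that $f(t,x)=\eta(t)g(x)$, where $\eta\in C([0,T])$, $g\in\cS$, and
$\hat g$ has compact support. Choose $\chi\in\cS$ with $\hat\chi=1$ on the
support of $\hat g$, and let $\kappa=\cL\chi$. By \eqref{eq:taylor},
$\kappa\in L_1$. Taking Fourier transforms shows that
$\cL^{k+1}g=\kappa*\cL^kg$. Therefore, for all $k,m\ge0$,
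$$
\|D^m\cL^kg\|_{L_p}\le\|\kappa\|_{L_1}^k\|D^mg\|_{L_p},\qquad
\sup_{[0,T]}|I^{k\alpha}\eta|
\le\frac{T^{k\alpha}}{\Gamma(1+k\alpha)}\sup_{[0,T]}|\eta| .
$$
As $\Gamma(1+k\alpha)$ grows faster than any geometric sequence, the series
$$
v=\sum_{k=0}^\infty(I^{k\alpha}\eta)\,\cL^kg
$$
converges in $\cC$, and $v=f+\cL I^\alpha v$. By \eqref{eq:D}, $u=I^\alpha v$
belongs to $\cD$ and solves \eqref{eq:main}.

The functions $g$ considered above are dense in $\cS$, and hence in
$H_p^{\psi,\gamma}$ by Lemma \ref{lem:spaces} (i). So any
$f\in\bH_{q,p}^{\psi,\gamma}(T)$ is the limit of a sequence $f_n$ of finite sums
of such products $\eta g$. Let $u_n\in\cD$ be the corresponding solutions. By
\eqref{eq:est1} for $u_n-u_m$, they form a defining sequence of some
$u\in\bH_{q,p,0}^{\alpha,\psi,\gamma+2}(T)$. Letting $n\to\infty$ in
$\partial_t^\alpha u_n=\cL u_n+f_n$ shows that $u$ solves \eqref{eq:main}. This
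completes the proof. \qed

\section{Further discussions}

For $\alpha<1$ the symmetry of $X$ can be dropped, at the price of a constant
that depends on $\alpha$. Let $X$ be any L\'evy process and let $\cL$ be its
generator. Now $\psi$ is complex with $\operatorname{Re}\psi\ge0$, and
$J^\gamma$ is defined with the principal branch. Estimate \eqref{eq:taylor}
holds with $\|Du\|_{L_r}$ added on the right, and $P_h$ is convolution with the
law $\nu$ of $-X_h$.

The only step which then needs a change is Step 1 of Proposition
\ref{prop:mixed}, where we know just that $\operatorname{Re}a\ge0$. For the
measure $\sigma=\rho\sigma_h$ used in Theorem \ref{thm:apriori}, we have
$b=1-\rho e^{-z}$ with $z=h(i\tau)^\alpha$. Writing
$z_1=\operatorname{Re}z\ge0$, we find
$$
|\operatorname{Im}b|\le e^{-z_1}|\operatorname{Im}z|
=z_1e^{-z_1}\tan\frac{\alpha\pi}2
\le(1-e^{-z_1})\tan\frac{\alpha\pi}2
\le\operatorname{Re}b\,\tan\frac{\alpha\pi}2 .
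$$
The angle between $a$ and $b$ is thus at most $(1+\alpha)\pi/2$. Consequently
$|a+b|\ge|a|\cos(\alpha\pi/2)$ and $A(2,2)\le2/\cos(\alpha\pi/2)$. The rest of
the proof is the same, and Theorem \ref{thm:main} holds with $C(\alpha,p,q)$ in
place of $C(p,q)$.

\begin{thebibliography}{99}

\bibitem{BB} R. Ba\~nuelos and K. Bogdan, \emph{L\'evy processes and Fourier
multipliers}, J. Funct. Anal. \textbf{250} (2007), 197--213.

\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The
Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BS} H. Br\'ezis and W. A. Strauss, \emph{Semi-linear second-order
elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{Ch} R. V. Chacon, \emph{An ergodic theorem for operators satisfying
norm conditions}, J. Math. Mech. \textbf{11} (1962), 165--172.

\bibitem{CO} R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem},
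Illinois J. Math. \textbf{4} (1960), 153--160.

\bibitem{CKPS} J.-H. Choi, J. Kang, D. Park and J. Seo, \emph{A regularity
theory for evolution equations with space-time anisotropic non-local operators
in mixed-norm Sobolev spaces}, arXiv:2505.00984.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference methods in
analysis}, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{DL} H. Dong and Y. Liu, \emph{Sobolev estimates for fractional
parabolic equations with space-time non-local operators}, arXiv:2108.11840.

\bibitem{DR1} H. Dong and J. Ryu, \emph{$L_p$-estimates for nonlocal equations
with general L\'evy measures}, arXiv:2512.24704.

\bibitem{DR2} H. Dong and J. Ryu, \emph{Weighted mixed-norm estimates for
fractional parabolic equations with space-time nonlocal operators},
arXiv:2608.24285.

\bibitem{DV} G. Dore and A. Venni, \emph{On the closedness of the sum of two
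closed operators}, Math. Z. \textbf{196} (1987), 189--201.

\bibitem{EGH} M. Egert, J. Giesselmann and M. Hoffmann, \emph{Quantitative
maximal $L^p$-regularity for generators of real contraction semigroups},
arXiv:2610.23357.

\bibitem{KP} J. Kang and D. Park, \emph{An $L_q(L_p)$-theory for space-time
non-local equations generated by L\'evy processes with low intensity of small
jumps}, Stoch. Partial Differ. Equ. Anal. Comput. (2024); preprint version on
arXiv, 2021.

\bibitem{KP2} J. Kang and D. Park, \emph{An $L_q(L_p)$-regularity theory for
parabolic equations with integro-differential operators having low intensity
kernels}, arXiv:2310.08871.

\bibitem{KPR} K.-H. Kim, D. Park and J. Ryu, \emph{An $L_q(L_p)$-theory for
diffusion equations with space-time nonlocal operators}, J. Differential
Equations \textbf{287} (2021), 376--427.

\bibitem{La} D. Lamberton, \emph{\'Equations d'\'evolution lin\'eaires
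associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$},
J. Funct. Anal. \textbf{72} (1987), 252--262.

\bibitem{Ou} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz
transforms of elliptic operators and magnetic Schr\"odinger operators},
arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free
weak-type $(1,1)$ bound for the vector Riesz transform on $\bR^n$},
arXiv:2608.18068.

\bibitem{Pr} J. Pr\"uss, \emph{Evolutionary integral equations and
applications}, Birkh\"auser, 1993.

\bibitem{Sa} K. Sato, \emph{L\'evy processes and infinitely divisible
distributions}, Cambridge University Press, 1999.

\bibitem{Za} R. Zacher, \emph{Maximal regularity of type $L_p$ for abstract
parabolic Volterra equations}, J. Evol. Equ. \textbf{5} (2005), 79--103.

\end{thebibliography}

\end{document}
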